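\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\il}[1]{{\textstyle\int_{#1}^{l}}}
\newcommand{\ir}[1]{{\textstyle\int_{#1}^{r}}}

\begin{document}
\title{The trace form of a finite Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finitely generated projective Hopf algebra over a commutative
ring. A short computation, using only the defining equations of the antipode,
shows that the trace is a Frobenius functional on the convolution algebra
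$\End(H)\cong H^*\ot H$. Passing to invariants gives a simple proof of a
theorem of Caenepeel, De Groot and Militaru: $H$ and $H^*$ are Frobenius
extensions of the second kind, and their twisting modules are their modules of
integrals, which are invertible and dual to each other. Neither Hopf modules
nor the bijectivity of the antipode are needed.
\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be an algebra over a commutative ring $k$. Then $A$ is Frobenius when
induction and coinduction from $k$ to $A$ agree. If they agree after twisting
by an invertible $k$-module $I$, then $A/k$ is called $I$-Frobenius; this is a
Frobenius extension of the second kind. Larson and Sweedler \cite{LS} proved
that a Hopf algebra which is free of finite rank over a principal ideal domain
is Frobenius. Pareigis \cite{P71,P73} extended this to finitely generated
projective Hopf algebras $H$ over any $k$, where a twist may be necessary; see
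also Kadison and Stolin \cite{KS}. Caenepeel, De Groot and Militaru
\cite[Theorem 3.4 and Corollary 3.5]{CDM} give six equivalent conditions for
$H/k$ to be $I$-Frobenius, and deduce the relation between the integrals of $H$
and those of $H^*$. Their theorem is the subject of this note.

The proofs in \cite{KS,CDM} follow the same route. One checks that $H^*$ is a
Hopf module for an action twisted by the antipode $S$, and applies the
Fundamental Theorem of Hopf modules. One then needs the bijectivity of $S$,
proved by localization, to remove the twist. For finite dimensional Hopf
algebras there is a second route, due to Kuperberg \cite{Ku} and Van Daele
\cite{VD} (see also \cite{KR}). It produces an integral from a trace formula,
after which uniqueness and nondegeneracy require further arguments. For
integrals in braided categories, see \cite{BKLT}.

We start instead from the algebra $H^*\ot H$. The twists of its two factors
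cancel, and it has a Frobenius functional that can be written down without
knowing any integral: the evaluation map $f\ot a\mapsto f(a)$. The associated
bilinear form is nondegenerate because it factors into maps that are inverted
by inserting $S$. This is our only computation with the Hopf structure, and it
does not even use that $S$ is antimultiplicative. Taking invariants under
$H^*$ shows that $H$ is Frobenius of the second kind. Taking invariants under
$H$ shows the same for $H^*$. Taking both shows that the two modules of
integrals are inverse to each other.

The ingredients have a history. The map $\sigma$ below is the usual tensor
identity, a ``ladder'' in the language of \cite{Ku,KR}. The map $\Phi$ is a
variant of the isomorphism between the Heisenberg double and $\End(H)$; see
\cite[Ch.~9]{Mo} and \cite[Sec.~6]{BKLT}. Comparing two module structures on
$H\ot H^*$ is a familiar device for finite group schemes
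\cite[Part I, Ch.~8]{Ja}. Kadison and Stolin \cite[Sec.~8]{KS} already observed
the cancellation of the twists: after developing the theory of integrals, they
prove that the Drinfeld double is Frobenius. Our contribution is to prove the
Frobenius property of $H^*\ot H$ first, and to read off the whole theorem from
it.

Section~\ref{se:1} contains two known lemmas on algebras, with proofs. In
Section~\ref{se:2} we study the trace form and prove the theorem. We end with
an example showing that the integrals of $H$ and of $H^*$, although dual, need
not be isomorphic.

\section{Frobenius algebras of the second kind}\label{se:1}
Throughout, $k$ is a commutative ring, $\ot$, $\Hom$ and $\End$ are taken over
$k$, and $V^*=\Hom(V,k)$. A $k$-module is called \emph{finite} if it is finitely
generated and projective, and \emph{invertible} if it is finite of rank one.
For finite $V$ we identify $V^{**}=V$, $\Hom(V,W)=V^*\ot W$ and
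$(V\ot W)^*=V^*\ot W^*$. A finite module $P$ is invertible if and only if
$P\ot Q\cong k$ for some module $Q$, and then $Q\cong P^*$
\cite[II.5.4]{Bo}.

For a $k$-algebra $A$, we let $A$ act on the left on $\Hom(A,V)$, and in
particular on $A^*$, by
$$(a\cdot f)(x)=f(xa).$$
The following is the definition used in \cite[Sec.~3]{CDM}.

\begin{definition}
Let $I$ be an invertible $k$-module. We call $A/k$ $I$-Frobenius if the
restriction functor ${}_A\Mm\to{}_k\Mm$ is a left adjoint of
$A\ot I\ot\bullet$.
\end{definition}

\begin{lemma}\label{le:module}
$A/k$ is $I$-Frobenius if and only if $A$ is finite and $A\ot I\cong A^*$ as
left $A$-modules.
\end{lemma}

\begin{proof}
Restriction has the right adjoint $\Hom(A,\bullet)$, so $A/k$ is $I$-Frobenius
if and only if $A\ot I\ot\bullet\cong\Hom(A,\bullet)$. If $A$ is finite, then
$\Hom(A,\bullet)=A^*\ot\bullet$, and the condition amounts to
$A\ot I\cong A^*$. It remains to see that the condition forces $A$ to be
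finite. It implies that $\Hom(A,\bullet)$ preserves surjections and direct
sums. Hence a surjection from a free $k$-module onto $A$ has a section, and
this section lands in a free summand of finite rank.
\end{proof}

Now let $A$ be augmented by an algebra map $\varepsilon:A\to k$. The
\emph{invariants} of a left $A$-module $M$ are
$$M^A=\{m\in M\mid am=\varepsilon(a)m\text{ for all }a\in A\},$$
and similarly for right modules. The left and right integrals $\il{A}$ and
$\ir{A}$ are the invariants of $A$ as a left and as a right module. We have
\begin{equation}\label{eq:inv}
(A^*)^A=k\varepsilon\cong k\qquad\text{and}\qquad (M\ot V)^A=M^A\ot V
\end{equation}
for every projective $k$-module $V$, where $A$ acts on the factor $M$. For the
first formula, put $x=1$ in $f(xa)=\varepsilon(a)f(x)$. The second is clear for
free $V$, and passes to direct summands. Both formulas hold for right modules
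as well, with $(f\cdot a)(x)=f(ax)$ on $A^*$.

\begin{lemma}\label{le:integrals}
If $A$ is augmented and $A/k$ is $I$-Frobenius, then
$\il{A}\cong I^*\cong\ir{A}$.
\end{lemma}

\begin{proof}
Taking invariants in $A\ot I\cong A^*$ gives $\il{A}\ot I\cong k$. The transpose
of the same isomorphism is an isomorphism of right $A$-modules
$A\cong A^*\ot I^*$, and taking invariants there gives $\ir{A}\cong I^*$.
\end{proof}

\section{Application to Hopf algebras}\label{se:2}
For a Hopf algebra $H$ we write $\Delta(x)=x_{(1)}\ot x_{(2)}$. Both $H^*$ and
$\End(H)$ are algebras under the convolution
$(u*v)(x)=u(x_{(1)})v(x_{(2)})$, and the antipode $S$ is by definition the
inverse of $\id$ in $(\End(H),*)$. The algebra $H$ is augmented by the counit,
and $H^*$ by $f\mapsto f(1)$.

\begin{proposition}\label{pr:trace}
Let $H$ be a finite Hopf algebra, let $E=H^*\ot H$ be the tensor product
algebra, and define $\tau\in E^*$ by $\tau(f\ot a)=f(a)$. Then
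$$\Phi:\ E\to E^*,\qquad \Phi(z)=z\cdot\tau,$$
is an isomorphism of left $E$-modules.
\end{proposition}

\begin{proof}
Clearly $\Phi$ is left $E$-linear. We write it as a composite of bijections
$$E\xrightarrow{\ \sigma\ }E\xrightarrow{\ j\ }\End(H)
\xrightarrow{\ \id*\bullet\ }\End(H)\xrightarrow{\ j'\ }E^*.$$
Here $j(f\ot a)(x)=f(x)a$ and $j'(u)(g\ot x)=g(u(x))$ are the canonical maps,
which are bijective because $H$ is finite. The map $\id*\bullet$ has inverse
$S*\bullet$. Finally,
$$\sigma(f\ot a)=(a_{(2)}\cdot f)\ot a_{(1)}\quad\text{has inverse}\quad
f\ot a\mapsto (S(a_{(2)})\cdot f)\ot a_{(1)},$$
since $a_{(1)}\ot a_{(2)}S(a_{(3)})=a\ot 1=a_{(1)}\ot S(a_{(2)})a_{(3)}$.

Now $j\sigma(f\ot a)$ is the map $x\mapsto f(xa_{(2)})a_{(1)}$. So the composite
sends $f\ot a$ to the functional whose value at $g\ot x$ is
$$g(x_{(1)}a_{(1)})\,f(x_{(2)}a_{(2)})=(g*f)(xa)
=\tau\bigl((g\ot x)(f\ot a)\bigr).$$
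This functional is $\Phi(f\ot a)$.
\end{proof}

We come to the main result, which is \cite[Theorem 3.4]{CDM}.

\begin{theorem}\label{th:main}
For a Hopf algebra $H$ over $k$ and an invertible $k$-module $I$, the following
are equivalent:
\begin{enumerate}
\item[i)] $H/k$ is $I$-Frobenius;
\item[ii)] $H$ is finite and $H^*/k$ is $I^*$-Frobenius;
\item[iii)] $H$ is finite and $\il{H}\cong I^*$;
\item[iv)] $H$ is finite and $\ir{H}\cong I^*$;
\item[v)] $H$ is finite and $\il{H^*}\cong I$;
\item[vi)] $H$ is finite and $\ir{H^*}\cong I$.
\end{enumerate}
Moreover, if $H$ is finite, then these conditions hold for exactly one
invertible module $I$, up to isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:module}, all six conditions imply that $H$ is finite, so we
assume this. Put $K=H^*$, $P=\il{K}$ and $Q=\il{H}$. Proposition~\ref{pr:trace}
gives an isomorphism
$$K\ot H\cong K^*\ot H^*,$$
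which is linear for the commuting left actions of $K$ on the first factors and
of $H$ on the second. Using \eqref{eq:inv}, take its $K$-invariants, and
separately its $H$-invariants:
\begin{equation}\label{eq:two}
P\ot H\cong H^*\ \text{ in }{}_H\Mm,\qquad
K\ot Q\cong K^*\ \text{ in }{}_K\Mm.
\end{equation}
Since $H=k1\oplus\ker\varepsilon$, the module $P$ is a direct summand of
$P\ot H\cong H^*$, hence finite. So \eqref{eq:inv} applies to the
$H$-invariants of the first isomorphism in \eqref{eq:two}, and gives
$P\ot Q\cong k$. Thus $P$ is invertible and $Q\cong P^*$.

By Lemma~\ref{le:module}, \eqref{eq:two} now says that $H/k$ is $P$-Frobenius
and $K/k$ is $P^*$-Frobenius. Lemma~\ref{le:integrals} then yields
\begin{equation}\label{eq:four}
\il{H}\cong\ir{H}\cong P^*,\qquad \il{K}\cong\ir{K}\cong P.
\end{equation}
Hence all six conditions hold if $I\cong P$. Conversely, each of iii)--vi)
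implies $I\cong P$ by \eqref{eq:four}, while i)$\,\Rightarrow\,$iii) and
ii)$\,\Rightarrow\,$v) by Lemma~\ref{le:integrals}.
\end{proof}

In particular, \eqref{eq:four} contains \cite[Corollary 3.5]{CDM}.

\begin{corollary}\label{co:dual}
A finite Hopf algebra $H$ is a Frobenius extension of $k$ of the second kind.
Its modules of integrals are invertible, and
$$\il{H^*}\cong\ir{H^*}\cong\bigl(\il{H}\bigr)^*\cong\bigl(\ir{H}\bigr)^*.$$
\end{corollary}

\begin{remarks}
1) The map $j$ identifies the algebra $E$ with $(\End(H),*)$, and $\tau$ with the
trace. So Proposition~\ref{pr:trace} says that the form
$(u,v)\mapsto\mathrm{Tr}(u*v)$ on $\End(H)$ is nondegenerate.

2) The isomorphisms in the proof of Theorem~\ref{th:main} are the expected ones.
For $\varphi\in P$ we have $\Phi(\varphi\ot a)(g\ot x)=g(1)\varphi(xa)$. Hence
$P\ot H\to H^*$ is $\varphi\ot a\mapsto a\cdot\varphi$, and $P\ot Q\to k$ is
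$\varphi\ot t\mapsto\varphi(t)$.
\end{remarks}

In the abstract of \cite{CDM}, and in the text before its Corollary 3.5, the
integrals of $H$ and $H^*$ are described as isomorphic. This should be read as
``dual'', which is what that corollary states. The following group scheme of
order two (cf.\ \cite{TO}) shows that the distinction matters.

\begin{example}
Let $k=\mathbb{F}_2[x,y]/(y^2+y+x^3)$. This is the ring of an elliptic curve
with three rational points, with the origin removed, so
$\mathrm{Pic}(k)\cong\mathbb{Z}/3$. Choose an invertible module $N$ that is not
free; then $N\not\cong N^*$. Let $H=k\oplus N$, with
$$nm=0,\qquad \Delta(n)=n\ot1+1\ot n,\qquad\varepsilon(n)=0,\qquad S=\id$$
for $n,m\in N$. The flip of $N\ot N$ is the identity, as one sees locally, so
$\Delta(n)\Delta(m)=n\ot m+m\ot n=0$ and $H$ is a Hopf algebra. Since $N$ is a
faithful $k$-module, $\il{H}=N$. By Corollary~\ref{co:dual},
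$\il{H^*}\cong N^*\not\cong\il{H}$.
\end{example}

\end{document}
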